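# EVERY JUMP OPERATOR IN $L(\mathbb{R})$ IS A MASTER CODE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. A jump operator is a uniformly Turing invariant function $f$ such that $x\le_T f(x)$ on a cone. Steel proved from AD that the jump operators are prewellordered. Fine structure supplies many of them, namely the master codes of mice. We show that in $L(\mathbb{R})$ there are no others: for every jump operator $f$ and a cone of $z$, the real $f(z)$ is a master code of the level at which it is constructed. As an application, we prove the relativization of the $C_3$ conjecture to every real $z\ge_T M_3^\#$. That is, the largest countable $\Pi^1_3(z)$ set consists of the reals which are $\Delta^1_3(z)$-equivalent to master codes of $M_2(z)$. The analogous statement holds at every odd level. The unrelativized conjecture remains open.

## Contents

0. Introduction
1. Comparison Lemma for Jump Operators
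2. Enumerating the Master Code
3. The Largest Countable $\Pi^1_{2n+1}$ Set

## 0. Introduction

Determinacy and inner model theory each produce a wellordered hierarchy of canonical Turing degrees. The purpose of this paper is to show that the two hierarchies coincide. We first recall what is known about each of them.

Our background theory is ZF + DC + AD. A real is a subset of $\omega$, identified with its characteristic function, and $\Phi_e$ is the $e$th Turing functional. A *cone* is a set of the form $\{z\mid z\ge_T z_0\}$. We use without comment Martin's theorem that the cones generate a countably complete ultrafilter on the Turing degrees.

A function $f:\mathbb{R}\to\mathbb{R}$ is *uniformly invariant* if there is a $u:\omega^2\to\omega$ such that

$$y=\Phi_e^x \ \text{ and }\ x=\Phi_{e'}^y \quad\Longrightarrow\quad f(y)=\Phi_{u(e,e')}^{f(x)}.$$

It is a *jump operator* if, in addition, $x\le_T f(x)$ on a cone. Write $f\le_M g$ if $f(x)\le_T g(x)$ on a cone, and write $f'$ for $x\mapsto f(x)'$. Examples are the Turing jump, the hyperjump, the sharp, and the function sending $x$ to the complete $\Sigma^1_n(x)$ real. The basic results are in [St1] and [Be].

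**Theorem 0.1** (Steel). *The jump operators are prewellordered by $\le_M$, and the immediate successor of $f$ is $f'$.*

**Theorem 0.2** (Becker). *Every jump operator is $\le_M$-equivalent to a uniformly order preserving function. That is, it is equivalent to some $f$ for which there is a $u:\omega\to\omega$ with $f(y)=\Phi_{u(e)}^{f(x)}$ whenever $y=\Phi_e^x$.*

Becker obtains this by representing jump operators as universal sets for pointclasses.

The second hierarchy comes from fine structure. A level $\mathcal{N}$ of a mouse over which a new real is definable has canonical reals attached to it, its *master codes*. (The definition is recalled below. See [Je] and [Ho] for the case of $L$.) A degree invariant choice of a level and one of its master codes gives a jump operator. In the other direction we have the following theorem. See [St3].

**Theorem 0.3** (Woodin). *Assume $V=L(\mathbb{R})$. If $y$ and $z$ are reals and $y$ is ordinal definable from $z$, then $y$ belongs to a mouse over $z$.*

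So in $L(\mathbb{R})$ the values of a jump operator $f$ lie in mice, on a cone. If $\mathcal{N}$ is the first level over which $f(z)$ is definable, then $f(z)$ is arithmetic in a master code of $\mathcal{N}$. But this is only an upper bound. Most of the new reals definable over $\mathcal{N}$ are not master codes, and many of them are Cohen generic over $\mathcal{N}$.

This leaves the problem of whether fine structure accounts for every jump operator, or whether some operators fall between the reals of a level and its first master code. Mouse set theorems, such as those of [Ru1], [St3] and [Sch], locate countable sets of reals in the mouse hierarchy, and so does the work on inner model operators in [St1] and [Ru2]. They do not determine the Turing degree of an individual real. We know of no published solution of the problem. Our main result solves it.

**Theorem 0.4.** *Let $f$ be a jump operator such that, for a cone of $z$, $f(z)$ belongs to a mouse over $z$. Then for a cone of $z$, $f(z)$ is a master code of the level at which it is constructed. If $V=L(\mathbb{R})$, this applies to every jump operator.*

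Our application concerns $C_{2n+1}$, the largest countable $\Pi^1_{2n+1}$ set. By work of Guaspari, Kechris and Sacks, $C_1$ consists of the reals which are $\Delta^1_1$-equivalent to master codes of $L$. (See [Ke].) Steel showed in [St2] that the master codes of $M_{2n}$ belong to $C_{2n+1}$. The converse, that every member of $C_3$ is $\Delta^1_3$-equivalent to a master code of $M_2$, is a long-standing conjecture. We prove it relative to all sufficiently complicated reals.

**Theorem 0.5.** *Let $n\ge1$ and let $z\ge_T M_{2n+1}^\#$. Then $x\in C_{2n+1}(z)$ iff $x$ is $\Delta^1_{2n+1}(z)$-equivalent to a master code of a level of $M_{2n}(z)$.*

This statement is projective, so it also holds in ZFC + $\mathrm{AD}^{L(\mathbb{R})}$. Our method needs the parameter $z$, because $z$ must compute certain winning strategies. We do not prove the case $z=\emptyset$.

Two of our ideas have parallels in Rudominer's proof in [Ru1] that the largest countable inductive set is a mouse set. The first is to study a real through the least level over which it is definable. The second is to witness a $\Sigma_1$ fact at a bounded stage of an extension of a mouse, and then use homogeneity to bring the information back into the mouse. In our proof the extension is by a random real, and averaging takes the place of homogeneity. The averaging is in the tradition of Sacks's measure-theoretic uniformity [Sa]. The game in section 1 is essentially Steel's game from [St1], in a many-one form close to that of [KiMo].

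### Mice over a Degree

We assume familiarity with the basic fine structure of [MiSt] and [St4], relativized to countable transitive sets as in [St3]. A *mouse* is a countable, $\omega_1$-iterable premouse.

For a Turing degree $d$, let $a_d=V_\omega\cup d$. If $z\in d$, then mice over $z$ and mice over $a_d$ are trivial reorganizations of each other. We use the latter, since they do not depend on the choice of $z$. The sound mice over $a_d$ which project to $a_d$ are wellordered by the initial segment relation $\trianglelefteq$. We call them the *proper levels* over $d$. We count $a_d$ itself as the *trivial level*.

Write $J(\mathcal{N})$ for the next rudimentarily closed structure above $\mathcal{N}$. If $\mathcal{N}$ is a level then $J(\mathcal{N})$ is a proper level. If a real $y$ belongs to a mouse over $a_d$, then there is a least level $\mathcal{N}$ with $y\in J(\mathcal{N})$. We say that $y$ is *constructed at* $\mathcal{N}$. The reals of a proper level are closed under joins and arithmetic reducibility. So the level at which $y$ is constructed depends only on the degree of $y$.

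### Master Codes

Let $\mathcal{N}$ be a proper level over $d$, and let $k$ be least such that $\mathcal{N}$ projects to $a_d$ at degree $k+1$. Let $\bar{\mathcal{N}}$ be the $k$th reduct of $\mathcal{N}$, with constants for $a_d$ and the standard parameter. Thus $\Sigma_1$ definability over $\bar{\mathcal{N}}$ corresponds to $r\Sigma_{k+1}$ definability over $\mathcal{N}$. For $z\in d$ set

$$t(\mathcal{N},z)=\text{the }\Sigma_1\text{ theory of }z\text{ in }\bar{\mathcal{N}}.$$

For the trivial level set $t(a_d,z)=z$. The following standard facts are all the fine structure that we need.

**Proposition 0.6.** *Let $\mathcal{N}$ be a proper level over $d$, and let $z\in d$.*

(a) *$\bar{\mathcal{N}}$ is a countable, amenable $J$-structure with the same reals as $\mathcal{N}$. It satisfies $\Sigma_0$ comprehension, and it has a universal $\Sigma_1$ formula. It is the increasing union of a $\Sigma_1$ definable sequence $\langle S_\gamma\mid\gamma<\mathrm{OR}^{\bar{\mathcal{N}}}\rangle$ of its own elements.*

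(b) *Every element of $\bar{\mathcal{N}}$ is $\Sigma_1$ definable from $z$. Hence every $\boldsymbol{\Sigma}_1(\bar{\mathcal{N}})$ real is many-one reducible to $t(\mathcal{N},z)$.*

(c) *A copy of $\mathcal{N}$ on $\omega$ is arithmetic in $t(\mathcal{N},z)$. The reals of $J(\mathcal{N})$ are exactly those arithmetic in $t(\mathcal{N},z)$.*

The last sentence of (c) also holds for the trivial level.

**Definition 0.7.** A real $r$ is a *master code* of the level $\mathcal{N}$ if either

(1) $r\equiv_T t(\mathcal{N},z)^{(i)}$ for some $i<\omega$, or

(2) $\mathcal{N}$ is proper, $r\notin\mathcal{N}$, and the reals recursive in $r$ are exactly the $\boldsymbol{\Delta}_1(\bar{\mathcal{N}})$ reals.

These are the usual $\Delta_m$ master codes. For example, $z^{(\omega)}$ is a master code of $J(a_d)$ of the second kind.

**Definition 0.8.** A *level operator* is a function $\mathcal{N}$ which assigns a proper level $\mathcal{N}(d)$ over $d$ to each degree $d$ in some cone. We write $\mathcal{N}(z)$ for $\mathcal{N}(\deg z)$. We set $t_{\mathcal{N}}(z)=t(\mathcal{N}(z),z)$ on the cone, and $t_{\mathcal{N}}(z)=\emptyset$ elsewhere.

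If $y=\Phi_e^z$ has the same degree as $z$, then $\Sigma_1$ statements about $y$ translate into $\Sigma_1$ statements about $z$, recursively in $e$. So $t_{\mathcal{N}}$ is a jump operator.

## 1. Comparison Lemma for Jump Operators

In this section we show that if the values of a jump operator lie outside a level, then they compute a list containing every real of that level. The tool is a Wadge-like comparison of functions. For $h:\mathbb{R}\to\mathbb{R}$, let $\neg h$ be the function $x\mapsto\omega\setminus h(x)$.

**Definition 1.1.** Let $h_0,h_1:\mathbb{R}\to\mathbb{R}$. We write $h_0\preceq h_1$ if the following holds for a cone of $\tau$. There is a $\tau$-recursive sequence $\langle e_n,e_n',m_n\mid n<\omega\rangle$ such that, for every real $x$ of the form $\tau\oplus v$ and every $n$,

(i) $x_n=\Phi_{e_n}^x$ is a real and $\Phi_{e'_n}^{x_n}=x$, and

(ii) $n\in h_0(x)\leftrightarrow m_n\in h_1(x_n)$.

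Every degree above $\tau$ contains a real of the form $\tau\oplus v$. So if $h_0\preceq h_1$, where $h_0$ is Turing invariant and $h_1$ is a jump operator, then $h_0\le_M h_1$. To see this, choose $\tau$ to compute a uniformity function for $h_1$.

**Lemma 1.2** (Comparison Lemma). *For all $h_0,h_1:\mathbb{R}\to\mathbb{R}$, either $h_0\preceq h_1$ or $\neg h_1\preceq h_0$.*

*Proof.* Consider the following game. Player $I$ plays a pair $(e,n)$ and player $II$ answers with a pair $(e',m)$. They then alternate playing the digits of reals $x$ and $y$ respectively. If $\Phi_e^x\ne y$ then $I$ loses. Otherwise, if $\Phi_{e'}^y\neq x$ then $II$ loses. If neither player has lost in this way, then $II$ wins iff

$$n\in h_0(x)\leftrightarrow m\in h_1(y).$$

Let $\sigma$ be a winning strategy for one of the players, and let $\tau\ge_T\sigma$.

Suppose that $\sigma$ wins for $II$. By the recursion theorem there is a recursive sequence $\langle e_n\rangle$ such that, for all $x=\tau\oplus v$, $\Phi_{e_n}^x$ is the real which $\sigma$ produces when $I$ plays $(e_n,n)$ and $x$. Let $(e_n',m_n)$ be the answer of $\sigma$ to $(e_n,n)$. In this run $I$ meets his obligation. Since $II$ wins, (i) and (ii) of Definition 1.1 hold. Thus $h_0\preceq h_1$.

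Suppose that $\sigma$ wins for $I$, and let $(e,n)$ be its first move. By the recursion theorem there is a recursive sequence $\langle e'_m\rangle$ such that, for all $y=\tau\oplus v$, $x_m=\Phi_{e'_m}^y$ is the real which $\sigma$ produces when $II$ plays $(e'_m,m)$ and $y$. Since $I$ wins this run, $\Phi_e^{x_m}=y$. As $II$ has met his obligation, $m\notin h_1(y)\leftrightarrow n\in h_0(x_m)$. Thus $\neg h_1\preceq h_0$. $\square$

It will be convenient to put our operators into a normal form.

**Definition 1.3.** A jump operator $f$ is *regular* if

(1) there is a recursive $u$ such that $f(y)=\Phi_{u(e)}^{f(w)}$ whenever $y=\Phi_e^w$, and

(2) a single functional computes $w''$ from $f(w)$, for all $w$.

**Lemma 1.4.** *Let $f$ be a jump operator such that $f(w)$ is not arithmetic in $w$, on a cone. Then $f$ is $\le_M$-equivalent to a regular jump operator.*

*Proof.* Let $f_1$ be equivalent to $f$ and uniformly order preserving, as given by Theorem 0.2. Let $z_0$ compute its uniformity function. Set

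$$f^*(w)=f_1(w\oplus z_0)\oplus(w\oplus z_0)''.$$

Since $z_0$ can be read off from $f^*(w)$, the operator $f^*$ is regular. By Theorem 0.1, $w''\le_T f(w)$ on a cone. So $f^*$ is equivalent to $f$. $\square$

Fix a regular $f$. We now define the list. If $\Phi_i^w$ is total, regard it as a sequence $\langle m_n,y_n\mid n<\omega\rangle$ with $m_n\in\omega$ and $y_n\in\mathbb{R}$, and set

$$L_i(w)=\{\,n\mid m_n\in f(y_n)\,\}.$$

If $\Phi_i^w$ is not total, set $L_i(w)=\emptyset$. Let $\mathcal{L}(w)=\{L_i(w)\mid i<\omega\}$.

The set $\mathcal{L}(w)$ depends only on the degree of $w$, and it is closed downward under many-one reducibility. Moreover, a single functional computes the sequence $\langle L_i(w)\mid i<\omega\rangle$ from $f(w)$, for all $w$. It uses Definition 1.3(2) to decide whether $\Phi_i^w$ is total, and Definition 1.3(1) to compute $f(y_n)$.

**Lemma 1.5.** *Let $f$ be regular and let $\mathcal{N}$ be a level operator. Suppose that $f(w)\notin\mathcal{N}(w)$ on a cone. Then $\mathbb{R}\cap\mathcal{N}(w)\subseteq\mathcal{L}(w)$ on a cone.*

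*Proof.* Suppose not. The inclusion is a property of the degree of $w$, so it fails on a cone. For $w$ in this cone, let $\mathcal{P}(w)$ be the least level such that $J(\mathcal{P}(w))$ contains a real outside $\mathcal{L}(w)$. Then $\mathcal{P}(w)$ depends only on the degree of $w$, and $J(\mathcal{P}(w))\subseteq\mathcal{N}(w)$.

By Proposition 0.6(c), every real of $J(\mathcal{P}(w))$ is many-one reducible to a finite jump of $t(\mathcal{P}(w),w)$. So there is a $j\ge1$ with $t(\mathcal{P}(w),w)^{(j)}\notin\mathcal{L}(w)$. The least such $j$ depends only on the degree of $w$, so we may shrink the cone to make it constant. Let

$$h(w)=t(\mathcal{P}(w),w)^{(j)}$$

on this cone, and let $h(w)=\emptyset$ elsewhere. Then $h$ is a jump operator, and on a cone $h(w)\in\mathcal{N}(w)\setminus\mathcal{L}(w)$.

Now apply Lemma 1.2. If $h\preceq f$, then $h(x)\in\mathcal{L}(x)$ for all $x=\tau\oplus v$, where $\tau$ is any sufficiently large real. This is a contradiction. If $\neg f\preceq h$ then $f\le_M h$, and so $f(w)\in\mathcal{N}(w)$ on a cone. This contradicts our hypothesis. $\square$

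## 2. Enumerating the Master Code

In this section we prove Theorem 0.4. Lemma 1.5 does not suffice for this, since a list of the reals of $\mathcal{N}$ need not tell us which of them are fragments of the theory of $\mathcal{N}$. Instead we use the list to define a closed set of positive measure which misses $\mathcal{N}$. We show that such a set cannot have a uniform $\Sigma_1$ definition. The Comparison Lemma then gives the reduction that we want.

Let $\mu$ be the usual measure on $2^\omega$. We identify $2^\omega$ with $2^\omega\times2^\omega$ by means of $\oplus$, and for $B\subseteq2^\omega$ we set $B_g=\{g'\mid g\oplus g'\in B\}$. Recall that under AD every set is measurable, and every wellordered union of null sets is null.

The next lemma contains the main argument of the paper.

**Lemma 2.1.** *Let $\mathcal{N}$ be a level operator, let $\tau$ belong to the cone on which it is defined, and let $\varphi$ be a $\Sigma_1$ formula. Set*

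$$B=\{\,u\in2^\omega\mid\bar{\mathcal{N}}(\tau\oplus u)\models\varphi[\tau\oplus u]\,\}.$$

*If $\mu(B)>0$, then there is a real $g$ such that the closure of $B_g$ contains a real of $\mathcal{N}(\tau\oplus g)$.*

*Proof.* Write $\varphi(x)$ as $\exists v\,\psi(v,x)$, with $\psi$ a $\Sigma_0$ formula. For $\gamma<\omega_1$, let $D^\gamma$ be the set of $u$ such that $\gamma$ is an ordinal of $\bar{\mathcal{N}}(\tau\oplus u)$ and

$$\bar{\mathcal{N}}(\tau\oplus u)\models(\exists v\in S_\gamma)\,\psi(v,\tau\oplus u).$$

Then $B=\bigcup_{\gamma<\omega_1}D^\gamma$. So we may fix $\gamma$ such that $D=D^\gamma$ has positive measure. Let $r$ be the real

$$r=\{\,(s,q)\in2^{<\omega}\times\mathbb{Q}\mid\mu(D\cap[s])>q\,\}.$$

**Claim 1.** *For almost every $u$, $r\in\mathcal{N}(\tau\oplus u)$.*

*Proof of Claim 1.* For $s\in2^{<\omega}$, let $s*u$ be the result of replacing the first $|s|$ digits of $u$ by $s$. Let

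$$E_u=\{\,s\mid s*u\in D\,\}.$$

All of the reals $\tau\oplus(s*u)$ have the same degree, and so they have the same structure $\bar{\mathcal{N}}$. If $\gamma$ is not an ordinal of this structure, then $E_u$ is empty. Otherwise $E_u$ is $\Sigma_0$ definable over it with parameters. In either case $E_u\in\mathcal{N}(\tau\oplus u)$.

By the reverse martingale theorem and the zero-one law, for almost every $u$ we have, for all $s$,

$$\mu(D\cap[s])=\lim_{m\to\infty}2^{-m}\,\bigl|\{\,s'\in2^m\mid s\subseteq s'\text{ and }s'\in E_u\,\}\bigr|.$$

For such $u$, the real $r$ is arithmetic in $E_u$. $\diamondsuit$

For each real $g$ let $T_g=\{s\mid\mu(D_g\cap[s])>0\}$.

**Claim 2.** *For almost every $g$, $T_g\in\mathcal{N}(\tau\oplus g)$.*

*Proof of Claim 2.* Apply Fubini's theorem and the Lebesgue differentiation theorem to the countably many functions $g\mapsto\mu(D_g\cap[s])$. For almost every $g$ we get, for all $s$,

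$$\mu(D_g\cap[s])=\lim_{m\to\infty}2^m\,\mu\bigl(D\cap([g{\upharpoonright}m]\times[s])\bigr).$$

For such $g$, the tree $T_g$ is arithmetic in $r\oplus g$. Claim 1, applied with $g$ in the role of $u$, shows that $r\oplus g\in\mathcal{N}(\tau\oplus g)$ for almost every $g$. $\diamondsuit$

The set of $g$ with $\mu(D_g)>0$ has positive measure. Choose such a $g$ with $T_g\in\mathcal{N}(\tau\oplus g)$. Then $T_g$ is a nonempty tree with no terminal nodes. Its leftmost branch $y$ is recursive in it, so $y\in\mathcal{N}(\tau\oplus g)$. Every neighborhood of $y$ meets $D_g$, and $D_g\subseteq B_g$. $\square$

**Theorem 2.2.** *Let $f$ be a jump operator and let $\mathcal{N}$ be a level operator. Suppose that $f(z)\notin\mathcal{N}(z)$ on a cone. Then for a cone of $z$, $t_{\mathcal{N}}(z)$ is recursively enumerable in $f(z)$.*

*Proof.* Every real arithmetic in $z$ belongs to $\mathcal{N}(z)$. So by Lemma 1.4 we may assume that $f$ is regular. By Lemma 1.2, either $t_{\mathcal{N}}\preceq f'$ or $\neg f'\preceq t_{\mathcal{N}}$.

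Suppose first that $t_{\mathcal{N}}\preceq f'$. In the notation of Definition 1.1, for $x=\tau\oplus v$ we have

$$n\in t_{\mathcal{N}}(x)\leftrightarrow m_n\in f(x_n)'.$$

The real $f(x)$ computes $\tau$, and it computes $f(x_n)$ uniformly in $n$. So $t_{\mathcal{N}}(x)$ is recursively enumerable in $f(x)$. This property depends only on the degree of $x$, so it holds on a cone.

It remains to rule out $\neg f'\preceq t_{\mathcal{N}}$. Suppose that this holds. Fix $\tau$ in the cone given by Definition 1.1, in the cone on which $\mathcal{N}$ is defined, and in the cone given by Lemma 1.5. For each real $w$ set

$$K_w=\{\,g'\in2^\omega\mid(\forall i)\ g'{\upharpoonright}(i+2)\ne L_i(w){\upharpoonright}(i+2)\,\}.$$

Then $K_w$ is closed, $\mu(K_w)\ge1-\sum_i2^{-i-2}=\tfrac12$, and $K_w\cap\mathcal{L}(w)=\emptyset$.

Consider the reals $x=\tau\oplus(g\oplus g')$. Since $f$ is regular, fixed functionals compute both $g'$ and $f(\tau\oplus g)$ from $f(x)$. Hence a fixed functional computes the sequence $\langle L_i(\tau\oplus g)\mid i<\omega\rangle$ from $f(x)$. So there is a single integer $n$ such that, for all $g$ and $g'$,

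$$g'\in K_{\tau\oplus g}\leftrightarrow n\notin f(x)'.$$

By our assumption, the right hand side is equivalent to $m_n\in t_{\mathcal{N}}(\Phi_{e_n}^x)$. Here $e_n$ and $m_n$ do not depend on $g$ or $g'$, and $\Phi_{e_n}^x$ has the same degree as $x$. Thus there is a single $\Sigma_1$ formula $\varphi$ such that, for all $g$ and $g'$,

$$g'\in K_{\tau\oplus g}\leftrightarrow\bar{\mathcal{N}}(x)\models\varphi[x].$$

Define $B$ from $\varphi$ as in Lemma 2.1. Then $B_g=K_{\tau\oplus g}$ for all $g$, and so $\mu(B)\geq\frac12$. By Lemma 2.1 there is a $g$ such that the closed set $K_{\tau\oplus g}$ contains a real of $\mathcal{N}(\tau\oplus g)$. By Lemma 1.5 that real belongs to $\mathcal{L}(\tau\oplus g)$. This is a contradiction. $\square$

*Proof of Theorem 0.4.* Let $\mathcal{N}(z)$ be the level at which $f(z)$ is constructed. It depends only on the degree of $z$. If it is trivial on a cone, then there is an $i$ such that $f(z)\le_T z^{(i)}$ on a cone. By Theorem 0.1, $f$ is then equivalent to a finite iterate of the jump, and we are done.

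So suppose that $\mathcal{N}$ is a level operator. Then $f(z)\in J(\mathcal{N}(z))\setminus\mathcal{N}(z)$ on a cone. By Proposition 0.6(c) there is an $i$ such that $f\le_M t_{\mathcal{N}}^{(i)}$. Let $h(z)=f(z)\oplus(\omega\setminus f(z))$, and apply Lemma 1.2 to $t_{\mathcal{N}}$ and $h$.

If $t_{\mathcal{N}}\preceq h$, then $t_{\mathcal{N}}\le_M f\le_M t_{\mathcal{N}}^{(i)}$. By Theorem 0.1, $f$ is equivalent to $t_{\mathcal{N}}^{(j)}$ for some $j\le i$. So $f(z)$ is a master code of the first kind, on a cone.

Suppose instead that $\neg h\preceq t_{\mathcal{N}}$. For $x=\tau\oplus v$, the sequence in Definition 1.1 is recursive in $x$. Using the universal $\Sigma_1$ formula, we see that $\omega\setminus h(x)$ is $\boldsymbol{\Sigma}_1(\bar{\mathcal{N}}(x))$. Thus on a cone $f(z)$ is $\boldsymbol{\Delta}_1(\bar{\mathcal{N}}(z))$, and so is every real recursive in $f(z)$.

Conversely, let $y$ be $\boldsymbol{\Delta}_1(\bar{\mathcal{N}}(z))$. Then $y$ and its complement are both many-one reducible to $t_{\mathcal{N}}(z)$. By Theorem 2.2, for $z$ in a fixed cone both are recursively enumerable in $f(z)$, and so $y\le_T f(z)$. Thus $f(z)$ is a master code of the second kind, on a cone.

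Finally, suppose that $V=L(\mathbb{R})$. Then $f$ is ordinal definable from some real $z_0$. For $z\ge_T z_0$ the real $f(z)$ is ordinal definable from $z$, and Theorem 0.3 applies. $\square$

We have already observed that master codes of the first kind give jump operators. To finish the identification of the two hierarchies, we check that those of the second kind do so too.

**Proposition 2.3.** *Let $\mathcal{N}$ be a level operator. Suppose that for a cone of $z$ there is a $\boldsymbol{\Delta}_1(\bar{\mathcal{N}}(z))$ real which is not in $\mathcal{N}(z)$. Then there is a jump operator whose values are, on a cone, master codes of $\mathcal{N}(z)$ of the second kind.*

*Proof.* By Proposition 0.6(b), such a real and its complement are $\Sigma_1$ definable from $z$ alone. By Martin's pointed tree theorem, there is a uniformly pointed perfect tree $P$ such that one pair of formulas works for all branches of $P$. Let $P(v)$ be the branch of $P$ determined by $v$. It is uniformly Turing equivalent to $v\oplus P$.

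Work in $\bar{\mathcal{N}}(P(v))$. Let $\gamma_n$ be least such that $S_{\gamma_n}$ contains a witness for one of the two formulas at $n$. The $\gamma_n$ are cofinal in the ordinals, since otherwise $\Sigma_0$ comprehension would put the real into the structure. Let $h(v)$ be the set of pairs $(n,m)$ such that $S_{\gamma_n}$ contains a witness for the universal $\Sigma_1$ formula at $(m,P(v))$.

Then $h(v)$ is $\Delta_1$ definable from $P(v)$, and $t_{\mathcal{N}}(P(v))$ is recursively enumerable in $h(v)$, both uniformly in $v$. So $h(v)$ is a master code of the second kind. If $v'\equiv_T v$, then from indices for this equivalence we can compute $\Sigma_1$ definitions of $h(v')$ and its complement from $P(v)$. These give an index for computing $h(v')$ from $h(v)$. So $h$ is uniformly invariant. $\square$

## 3. The Largest Countable $\Pi^1_{2n+1}$ Set

In this section we derive Theorem 0.5 from Theorem 2.2. The plan is to turn a least counterexample into a jump operator.

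Fix $n\ge1$ and let $\ell=2n+1$. A *level of $M_{2n}(z)$* means a level which is an initial segment of that model. A *code* for a level is a copy of it on $\omega$. We quote the following facts.

**Proposition 3.1.**

(a) (Kechris [Ke]) *The relation $x\in C_\ell(z)$ is $\Pi^1_\ell$. The set $C_\ell(z)$ is closed under $\Delta^1_\ell(z)$-equivalence, and the $\Delta^1_\ell(z)$-degrees of its members are wellordered. There is a wellordering of $C_\ell(z)$ whose graph is $\Pi^1_\ell(z)$.*

(b) (Kechris, Martin, Solovay [KeMaSo]) *The set $Q_\ell(y)$ contains the complete $\Pi^1_\ell(y)$ real, and it is closed downward under $\Delta^1_\ell$ reducibility. The pointclass $\Pi^1_\ell$ is closed under the quantifier $\exists v\in Q_\ell(y)$.*

(c) (Steel, Woodin; see [St2]) *$C_\ell(z)\subseteq M_{2n}(z)$. The relation "$v$ codes a level of $M_{2n}(z)$" is $\Pi^1_\ell$. The master codes of these levels belong to $C_\ell(z)$.*

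(d) (Woodin; see [St2]) *Every nonempty $\Sigma^1_{2n+3}$ set of reals has a member recursive in $M_{2n+1}^\#$.*

For $x\in C_\ell(z)$, let $\mathcal{N}_x$ be the level over the degree of $z$ at which $x$ is constructed. Say that $x$ is *bad for $z$* if $t(\mathcal{N}_x,z)\notin\Delta^1_\ell(x,z)$. This depends only on the degree of $z$, and it implies that $\mathcal{N}_x$ is proper. Note that $x$ is always arithmetic in $t(\mathcal{N}_x,z)$. So if $x$ is not bad, it is $\Delta^1_\ell(z)$-equivalent to a master code.

**Lemma 3.2.** *If $x\in C_\ell(z)$ and $t(\mathcal{N}_x,z)\in Q_\ell(x,z)$, then $x$ is not bad for $z$.*

*Proof.* We may assume that $\mathcal{N}_x$ is proper. By Proposition 0.6(c), $\mathcal{N}_x$ has a code in $Q_\ell(x,z)$. It is the unique level $\mathcal{N}$ with $x\in J(\mathcal{N})\setminus\mathcal{N}$. So $m\in t(\mathcal{N}_x,z)$ iff

> there is a $v\in Q_\ell(x,z)$ coding a level $\mathcal{N}$ of $M_{2n}(z)$ such that $x\in J(\mathcal{N})\setminus\mathcal{N}$ and $m\in t(\mathcal{N},z)$.

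The last two conditions are $\Delta^1_1$ in $v,x,z$. By Proposition 3.1(b) and (c), the displayed statement is $\Pi^1_\ell(x,z)$. The same argument applies to the complement of $t(\mathcal{N}_x,z)$. $\square$

**Lemma 3.3.** *For a cone of $z$, no real is bad for $z$.*

*Proof.* Suppose not. Then for a cone of $z$ there is a real which is bad for $z$. For such $z$, let $\mathcal{N}(z)$ be the least level of the form $\mathcal{N}_x$ with $x$ bad. Among the bad $x$ with $\mathcal{N}_x=\mathcal{N}(z)$, take one of least $\Delta^1_\ell(z)$-degree, and let

$$S(z)=\mathbb{R}\cap\Delta^1_\ell(x,z).$$

Both $\mathcal{N}(z)$ and $S(z)$ depend only on the degree of $z$.

Fix a universal $\Pi^1_\ell$ set $U\subseteq\omega\times\mathbb{R}$. Let $\mathfrak{S}(z)$ be the structure for second order arithmetic whose reals are those in $S(z)$, with an additional predicate for $U\cap(\omega\times S(z))$. Let $f(z)$ be the full theory of $z$ in $\mathfrak{S}(z)$, and set $f(z)=\emptyset$ off the cone. The structure depends only on the degree of $z$, so $f$ is a jump operator.

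**Claim 1.** $f(z)\notin\mathcal{N}(z)$.

*Proof of Claim 1.* Say that $y\in C_\ell(z)\cap S(z)$ is *covered* if $S(z)$ contains a code for a level of $M_{2n}(z)$ to which $y$ belongs. By Proposition 3.1(a) and (c), the set of uncovered members of $C_\ell(z)\cap S(z)$ is definable from $z$ in $\mathfrak{S}(z)$.

Our real $x$ is not covered. For a level containing $x$ has $\mathcal{N}_x$ as a proper initial segment, so $t(\mathcal{N}_x,z)$ is arithmetic in $z$ and any code for it. If $x$ were covered, we would have $t(\mathcal{N}_x,z)\in S(z)$, contrary to the badness of $x$.

Let $y$ be the least uncovered real in the wellordering of Proposition 3.1(a). Then $y$ is definable from $z$ in $\mathfrak{S}(z)$, and so $y\le_T f(z)$. It suffices to show that $y\notin\mathcal{N}(z)$.

Suppose that $y\in\mathcal{N}(z)$. Then $\mathcal{N}_y$ lies strictly below $\mathcal{N}(z)$, so $y$ is not bad. Thus $t(\mathcal{N}_y,z)\in\Delta^1_\ell(y,z)\subseteq S(z)$. The level $J(\mathcal{N}_y)$ has a code hyperarithmetic in $t(\mathcal{N}_y,z)$, and so it has a code in $S(z)$. Hence $y$ is covered, a contradiction. $\diamondsuit$

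**Claim 2.** $f(z)\in Q_\ell(x,z)$.

*Proof of Claim 2.* Let $O$ be the complete $\Pi^1_\ell(x,z)$ real. The standard parametrization of the $\Delta^1_\ell(x,z)$ reals (see section 4D of [Mo]) has a $\Pi^1_\ell(x,z)$ set of indices. Membership in the indexed reals, and the predicate $U$ on them, are also $\Pi^1_\ell(x,z)$ in the indices. So $\mathfrak{S}(z)$ has a copy arithmetic in $O$, and $f(z)\le_T O^{(\omega)}$. Now apply Proposition 3.1(b). $\diamondsuit$

By Claim 1 and Theorem 2.2, for a cone of $z$ the real $t(\mathcal{N}(z),z)$ is recursively enumerable in $f(z)$. By Claim 2 it belongs to $Q_\ell(x,z)$. Lemma 3.2 now says that $x$ is not bad, which is a contradiction. $\square$

*Proof of Theorem 0.5.* The implication from right to left follows from Proposition 3.1(a) and (c). For the other implication it suffices to show that no real is bad for any $z\ge_T M_{2n+1}^\#$.

For $x\in C_\ell(z)$, the statement that $x$ is not bad for $z$ is equivalent to

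> there is a $v\in\Delta^1_\ell(x,z)$ coding a level of $M_{2n}(z)$ to which $x$ belongs.

This statement is $\Pi^1_\ell$. So the set

$$\{\,z_0\mid(\forall z\ge_T z_0)(\forall x)\ (x\in C_\ell(z)\to x\text{ is not bad for }z)\,\}$$

is $\Pi^1_{2n+2}$. It is nonempty by Lemma 3.3. By Proposition 3.1(d) it has a member recursive in $M_{2n+1}^\#$. $\square$
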